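# Nonextensive transport coefficients of quark matter from the full collision integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dependence of the transport coefficients of quark matter on the Tsallis parameter $q$ is studied without a relaxation time and without truncating the collision integral. Writing the nonextensive kinetic equation as an average over inverse temperatures gives an upper bound on the shear viscosity $\eta$ for arbitrary quark masses, chemical potentials, Polyakov loop and binary scattering amplitudes. For massless quarks with scale-invariant amplitudes at zero density, $\eta/s$ is at most $(3-2q)(4-3q)$ times its extensive value, and the electrical conductivity $\sigma$ cannot exceed its extensive value. This reverses the enhancement reported in the relaxation time approximation. When Pauli blocking is also neglected, $\eta$, $\sigma$, the bulk viscosity $\zeta$ and the thermal conductivity $\kappa$ are enclosed between rational functions of $q$. The logarithmic slopes of $\eta/s$, $\zeta/s$, $\sigma/T$ and $\kappa/T^2$ at $q=1$ are exactly $-14$, $-12$, $-9$ and $+1$, for any angular distribution of the scattering. At $q=1.05$, $\eta/s$ lies between 0.481 and 0.488 of its extensive value.

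## I. INTRODUCTION

The quark-gluon plasma produced in relativistic heavy-ion collisions behaves as a fluid with small dissipation. Its evolution depends on the shear and bulk viscosities, on the electrical conductivity and, at finite baryon density, on the thermal conductivity.

The measured momentum spectra have power-law tails, which are well described by Tsallis statistics [1]. There the Boltzmann-Gibbs (BG) exponential is replaced by

$$\exp_q(x)=[1+(1-q)x]^{1/(1-q)}. \tag{1}$$

The corresponding kinetic theory is the nonextensive Boltzmann equation (NEBE) [2–4]. Its transport coefficients have mostly been computed in the relaxation time approximation (RTA). Examples are the classical gas [5], the Polyakov–Nambu–Jona-Lasinio model [6], magnetized matter [7] and, recently, thermoelectric transport [8].

Singh and Kumar [9] applied the RTA to the nonextensive Polyakov chiral SU(3) quark mean field (PCQMF) model. They found that $q>1$ enhances $\eta/s$, $\sigma/T$ and $\kappa/T^2$ and lowers $\zeta/s$, with the largest effects at high temperature. Their relaxation time is independent of $q$, although the collision term of the NEBE is not.

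The closest work beyond the RTA is that of Biró and Molnár [10]. They linearized the collision integral of a one-component classical gas and used a quadratic (14-moment) ansatz. Such a truncation gives only a lower bound on a transport coefficient, so it cannot establish a decrease. We will also see that it becomes poor for power-law tails.

In this work we treat the untruncated collision integral. We extend the NEBE to quarks with Pauli blocking and a Polyakov loop and prove upper bounds on $\eta$ and $\sigma$. In the massless classical limit we then bound all four coefficients from both sides. To our knowledge, the upper bounds and the lower bounds beyond the 14-moment ansatz are new.

Section II describes the model, and Sec. III gives variational expressions for the transport coefficients. The bounds are derived in Sec. IV and summarized in Sec. V. The required properties of the collision operator are proved in the Appendix.

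## II. NONEXTENSIVE QUARK MODEL

Let $a$ label flavour, spin, colour, and quark or antiquark. The scalar and vector fields of the PCQMF model [9] generate effective masses $m_a^*$ and chemical potentials $\mu_a^*$, the latter with opposite sign for antiquarks. We write

$$E_a=\sqrt{k^2+m_a^{*2}},\qquad x_a=\frac{E_a-\mu_a^*}{T},\qquad (\chi,\phi)=\sum_a\int\frac{d^3k}{(2\pi)^3}\chi_a\phi_a .$$

The BG occupation number is $F(-x_a)$, where

$$F(\psi)=\frac{\Phi e^{\psi}+2\bar\Phi e^{2\psi}+e^{3\psi}}{1+3\Phi e^{\psi}+3\bar\Phi e^{2\psi}+e^{3\psi}} . \tag{2}$$

The Polyakov fields $\Phi,\bar\Phi\ge0$ are interchanged for antiquarks. Since $3F'$ is the variance of the number of quarks in a mode, $F'>0$.

Put $n=1/(q-1)$. We take $1<q<4/3$, that is $n>3$, where the energy density is finite. Following the superstatistical representation of the $q$-exponential [11,12], define

$$\langle Z\rangle=\frac{n^{n+1}}{\Gamma(n+1)}\int_0^\infty db\,b^ne^{-nb}Z(b). \tag{3}$$

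With $u(x)=(1+x/n)^{-1}$, one has for $j<n+1$

$$\langle b^{-j}e^{-bx}\rangle=A_j\,u(x)^{n+1-j},\qquad A_j=\langle b^{-j}\rangle=\frac{n^j\,\Gamma(n+1-j)}{\Gamma(n+1)} . \tag{4}$$

In particular $A_{-1}=q$, $A_0=A_1=1$, $A_2=1/(2-q)$ and $A_2/A_4=(3-2q)(4-3q)$.

A nonequilibrium state is described by a function $\psi_a$ on phase space, with occupation number

$$f_a=\langle F(b\psi_a)\rangle , \tag{5}$$

and $\psi_a=-x_a$ in equilibrium. Similar transforms of quantum distributions appear in Ref. [13]. Reference [9] instead deforms the numerator and denominator of Eq. (2) separately. The two prescriptions coincide when the denominator is replaced by one.

Let $p_1$ and $s_1$ be the BG quark pressure and entropy density. The pressure $(f,k^2/3E)$ is linear in $f$, so

$$p_q(T)=\langle p_1(T/b)\rangle,\qquad s_q(T)=\langle b^{-1}s_1(T/b)\rangle . \tag{6}$$

Here and below, the argument $T/b$ changes only the temperature. The masses, effective chemical potentials, Polyakov fields and scattering amplitudes keep their values in the state considered. We therefore do not need the solution of the field equations.

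For binary collisions, let $\Delta\chi=\chi_1+\chi_2-\chi_3-\chi_4$ and

$$d\Gamma=\frac18\sum_{a_1\dots a_4}\prod_{i=1}^4\frac{d^3k_i}{(2\pi)^32E_i}\,(2\pi)^4\delta^4(k_1+k_2-k_3-k_4)\,|\mathcal M|^2 .$$

The spin- and colour-averaged $|\mathcal M|^2$ has the usual exchange and time-reversal symmetries. We define the collision term $C$ in $df/dt=C$ by

$$(C,\chi)=-\int d\Gamma\,\Delta\chi\,\Big\langle b^{-1}B(b\psi)\big[e^{b(\psi_1+\psi_2)}-e^{b(\psi_3+\psi_4)}\big]\Big\rangle . \tag{7}$$

The blocking factor is $B(\psi)=\prod_i[1-F(\psi_i)]$ for $\Phi=\bar\Phi=1$. In a Polyakov background it may be any positive function of the four $\psi_i$ and of $\Phi,\bar\Phi$ with the same symmetries as $|\mathcal M|^2$.

Equation (7) conserves energy, momentum and flavour. It also obeys an H-theorem. The entropy density $-(1,\int_0^f\psi\,df')$ is produced at the rate $-(C,\psi)$, which is nonnegative because the square bracket has the sign of $\Delta\psi$.

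For $q\to1$, Eq. (7) is the ordinary quantum collision term. In the classical limit, $F=e^\psi$ and $B=1$, Eq. (4) gives $f=[\exp_q\psi]^q$ and turns the average in Eq. (7) into

$$\exp_q(\psi_1+\psi_2)-\exp_q(\psi_3+\psi_4).$$

This is exactly the NEBE of Refs. [3–5,10], which is also the starting point of Ref. [9].

## III. TRANSPORT COEFFICIENTS

Put $\psi=-x+\phi$ and $X=x_1+x_2$. To first order, $\delta f=w\phi$ and $(C,\chi)=-\int d\Gamma\,G\,\Delta\chi\Delta\phi$, where

$$w=\langle b\,w_b\rangle,\quad G=\langle G_b\rangle,\qquad w_b=F'(-bx),\quad G_b=B(-bx)e^{-bX}. \tag{8}$$

The functions $w_b$ and $G_b$ are the BG weights at temperature $T/b$. For a source $S$ in the linearized equation, the response is given by the variational principle [14]

$$\mathcal R[S]=\sup_\phi\{2(S,\phi)-D(\phi)\},\qquad D(\phi)=\int d\Gamma\,G\,(\Delta\phi)^2 . \tag{9}$$

The supremum is over bounded functions. Polynomial trial functions are understood as limits of these.

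The source is $w$ times the derivative of $x$ along a trajectory, and this derivative has the same form as in extensive quasiparticle theory [15,16]. The conservation laws require the source to be orthogonal to the collision invariants. We denote by $\perp$ the corresponding projection with weight $w$. At fixed Polyakov fields,

$$\begin{aligned}
T\eta&=\mathcal R[w\,k_xk_y/E], & T\zeta&=\mathcal R[w\,(\tilde m^2/3E)_\perp],\\
T\sigma&=\mathcal R[w\,(e\,k_z/E)_\perp], & T^2\kappa&=h^2\,\mathcal R[w\,(\nu\,k_z/E)_\perp].
\end{aligned} \tag{10}$$

Here $e_a$ is the electric charge and $\nu_a=\pm1$ is the quark number. The heat function $h=(\epsilon+p)/\rho$ is the enthalpy of the quark gas per net quark, with $\epsilon=(f,E)$.

The bulk source follows from expansion at a rate $\theta$, for which $\dot k=-\theta k/3$. Then $\dot E=-\theta E/3+\theta\tilde m^2/3E$, with $\tilde m^2=m^{*2}+3m^*\dot m^*/\theta$, and the first term is a collision invariant.

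Any trial function in Eq. (9) gives a lower bound. For upper bounds we use the analogue of Thomson's principle for resistor networks [17]. Call a function $J$ of the collision variables a *flow* for $S$ if $(S,\phi)=\int d\Gamma\,J\Delta\phi$ for all $\phi$. Since $2J\Delta\phi-G(\Delta\phi)^2\le J^2/G$,

$$\mathcal R[S]\le\int d\Gamma\,J^2/G . \tag{11}$$

When $\mathcal R$ is finite, the Riesz representation theorem provides a flow for which equality holds.

The RTA replaces $D$ by $(w,\phi^2)/\tau$ and gives $\eta=\tau(w,k^4/E^2)/15T$. For any equilibrium occupation number, $w=-T\,\partial f/\partial E$, so integration by parts gives $(w,k^2)=3T(\epsilon+p)$. Massless quarks at zero density therefore have $\eta/s=\tau T/5$ for every $q$, an insensitivity observed in Ref. [5].

Reference [9] uses $f(1-f)$ in place of $w$. In the massless classical limit, this replacement alone multiplies $\eta$ by $A_5/A_4=1/(5-4q)$, for $q<5/4$. That factor does not follow from the kinetic equation.

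## IV. RESULTS AND DISCUSSIONS

Subscripts $q$ and $1$ distinguish nonextensive and extensive quantities. They are compared at equal amplitudes and mean fields, and the extensive coefficients are assumed finite.

**Arbitrary masses and chemical potentials.** The shear viscosity always satisfies

$$\boxed{\eta_q(T)\le\langle b\,\eta_1(T/b)\rangle .} \tag{12}$$

To prove this, let $S_b$, $D_b$ and $\mathcal R_b$ refer to the BG problem at temperature $T/b$. By Eq. (8), $S=\langle bS_b\rangle$ and $D=\langle D_b\rangle$. Hence, for every $\phi$,

$$2(S,\phi)-D(\phi)=\big\langle b^2\big[2(S_b,\phi/b)-D_b(\phi/b)\big]\big\rangle\le\langle b^2\mathcal R_b\rangle .$$

Taking the supremum and using $\mathcal R_b=(T/b)\eta_1(T/b)$ gives Eq. (12).

The same proof gives

$$\sigma_q(T)\le\langle b\,\sigma_1(T/b)\rangle \tag{13}$$

whenever the electric charge density vanishes at every $T/b$, since the projection in Eq. (10) is then absent. This covers $\mu_a^*=0$ with any masses, and flavour-symmetric matter at any baryon density.

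At $\mu_a^*=0$ the entropy can be included for any masses. From $(w,k^2)=3T^2s$,

$$s_1(T/b)=b^{-3}Q(b),\qquad Q(b)=\frac{T^3}{6\pi^2}\sum_a\int_{bm_a^*/T}^\infty dx\,x\Big(x^2-\frac{b^2m_a^{*2}}{T^2}\Big)^{3/2}F'(-x).$$

The function $Q$ is nonincreasing. Chebyshev's inequality, applied to $b^2$ and $Q$ with weight $b^{-4}$, gives $\langle b^{-2}Q\rangle/\langle b^{-4}Q\rangle\le A_2/A_4$. Equations (6) and (12) then yield

$$\frac{\eta_q}{s_q}\le(3-2q)(4-3q)\,\frac{\langle b\,\eta_1(T/b)\rangle}{\langle b\,s_1(T/b)\rangle}. \tag{14}$$

The last factor is a weighted average over temperature of the extensive $\eta/s$.

**Light quarks.** Let $m_a^*=\mu_a^*=0$, and let $|\mathcal M|^2$ depend only on the species and the centre-of-mass angle. Then $\eta_1\propto T^3$ and $\sigma_1\propto T$, so

$$\boxed{\frac{\eta_q}{s_q}\le(3-2q)(4-3q)\,\frac{\eta_1}{s_1},\qquad \sigma_q\le\sigma_1 .} \tag{15}$$

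This includes Pauli blocking and any Polyakov background. The factor is $0.765$ at $q=1.05$ and $0.56$ at $q=1.10$. The enhancement of both quantities reported in Ref. [9] is thus excluded in this regime.

The decrease of $\eta/s$ survives the addition of a $q$-independent gluon entropy $0\le s_g\le5s_1$. Indeed $\eta_q\le A_2\eta_1$, $s_q=A_4s_1$ and $A_4-A_2>5(A_2-1)$.

It also survives when the exchanged mesons are massive. Suppose $|\mathcal M|^2$ is a sum of positive terms, each a function of the angle times $t^2/(t-M^2)^2$. Here $t<0$ is either momentum transfer and $M\ge0$ is arbitrary. Treat each term as a separate reaction, and let $J$ be the optimal BG flow at temperature $T$.

The flow condition involves only the product $|\mathcal M|^2J$. Evaluating this product at momenta $bk_i$ therefore gives a flow at $T/b$. After rescaling the momenta, the integrand of Eq. (11) is multiplied by

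$$b^{-4}(1-\xi+\xi b^2)^2\le b^{-4}(1-\xi)+\xi,\qquad \xi=\frac{M^2}{|t|+M^2}.$$

Thus $\langle b^2\mathcal R_b\rangle\le\max(A_2,A_{-2})\mathcal R_1=A_{-2}\mathcal R_1$, and

$$\frac{\eta_q/s_q}{\eta_1/s_1}\le\frac{A_{-2}}{A_4}=\Big(1-\frac1{n^2}\Big)\Big(1-\frac4{n^2}\Big)(4-3q)<1 . \tag{16}$$

**Two-sided bounds.** For the rest of this section we return to the setting of Eq. (15) and take the classical limit. The amplitudes are assumed integrable over angles and invariant under charge conjugation and flavour permutations. Their angular dependence is otherwise arbitrary. A forward singularity may be cut off at any fixed angle, and the bounds do not depend on the cutoff.

We set $T=1$, so that $w=q\,u(k)^{n+2}$ and $G=u(X)^{n+1}$. All integrals reduce to

$$I_j(p)=\frac1{j!}\int_0^\infty dk\,k^ju^p=\frac{n^{j+1}}{(p-1)(p-2)\cdots(p-j-1)} . \tag{17}$$

Consider a source $S=w\,z_aY_\ell/k$, with $Y_0=1$, $Y_1=k_z$ and $Y_2=k_xk_y$. The vector $z$ will be $1$, $e$, $\nu$ or the flavour-traceless part of $\tilde m^2$. Each lies in an irreducible representation that occurs once among the six quark and antiquark flavours. By Schur's lemma and rotational invariance, it suffices to take $\phi=zY_\ell\,y(k)/\lambda_\ell$, with $\lambda_\ell$ defined next.

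Put $r=2\ell+1$. The Appendix shows that the BG operator at temperature $1/b$ has radial eigenfunctions $L_j^{(r)}(bk)$ and eigenvalues $b^{-2}\lambda_{\ell+j}$. Let $[\,\cdot\,]_b$ be the mean with density $b^{r+1}k^re^{-bk}/r!$, and let $y_j$ be the Laguerre components of $y$. Then

$$\frac{(S,\phi)}{\mathcal R_1}=\big\langle b^{-r-3}[gy]_b\big\rangle,\qquad
\frac{D(\phi)}{\mathcal R_1}=\Big\langle b^{-r-3}\sum_j\frac{\lambda_{\ell+j}}{\lambda_\ell}[y_j^2]_b\Big\rangle , \tag{18}$$

where $g=qu^3/A_2$, so that $w=\langle b^{-2}e^{-bk}\rangle g$.

Suppose that

$$\lambda_\ell\le\lambda_N\le(N/\ell)\lambda_\ell\qquad(N\ge\ell\ge1). \tag{19}$$

The Laguerre equation gives $\sum_jj[y_j^2]_b=[ky'^2]_b/b$. The sum in Eq. (18) therefore lies between $[y^2]_b$ and $[y^2]_b+[ky'^2]_b/(\ell b)$. For an upper bound, use the first estimate and $2gy-y^2\le g^2$. For a lower bound, use the second with $y\propto u^2$ and optimize the normalization. The result is

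$$\frac{q^2I_r(n+4)^2}{A_2I_r(n+3)+\dfrac{4(r+1)}{\ell n^2}A_3I_{r+1}(n+4)}\le\frac{\mathcal R}{\mathcal R_1}\le\frac{q^2}{A_2}I_r(n+5). \tag{20}$$

A second pair of bounds holds without Eq. (19). Let $\chi=zY_\ell/\lambda_\ell$ be the extensive solution. The measure $d\Gamma$ is homogeneous of degree four in the momenta, and $\Delta\chi$ has degree $\ell$. Hence, for any weight $\gamma$,

$$\int d\Gamma\,\gamma(X)(\Delta\chi)^2=\frac{\mathcal R_1}{(2\ell+3)!}\int_0^\infty dX\,X^{2\ell+3}\gamma(X), \tag{21}$$

where the constant is fixed by $\gamma=e^{-X}$. By Eq. (A4), $J=w''(X)\Delta\chi$ is a flow, with $w''=A_{-3}u^{n+4}$. Inserting $\phi\propto\chi$ in Eq. (9) and $J$ in Eq. (11) gives

$$\frac{A_{2\ell+1}^2}{A_{2\ell+4}}\le\frac{\mathcal R}{\mathcal R_1}\le A_{2\ell-2}\,U,\qquad U=\frac{(n+1)(n+2)(n+3)}{(n+4)(n+5)(n+6)} . \tag{22}$$

Here and below, $1/A_j$ is read as zero when the average diverges.

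**Shear viscosity.** For $z=1$, the Appendix gives $\frac32\lambda_2\le\lambda_N\le\frac N2\lambda_2$ for $N\ge3$ and every amplitude. Thus Eq. (20) applies with $\ell=2$, and its upper bound can be sharpened.

The sum in Eq. (18) is at least $[y^2]_b+\frac12\mathrm{Var}_b\,y$. Maximizing separately over the mean of $y$ and the remainder gives

$$2[gy]_b-[y^2]_b-\tfrac12\mathrm{Var}_b\,y\le[g^2]_b-\tfrac13\mathrm{Var}_b\,g .$$

Integration by parts gives $\mathrm{Cov}_b(g,bk)=[kg']_b$, while $\mathrm{Var}_b(bk)=6$. Two applications of the Cauchy–Schwarz inequality yield

$$\langle b^{-8}\mathrm{Var}_b\,g\rangle\ge\frac{\langle b^{-7}[kg']_b\rangle^2}{6A_6},\qquad
\langle b^{-7}[kg']_b\rangle=-\frac{18q}{nA_2}I_6(n+4)=-\frac{18n^3}{(n^2-4)(n^2-9)} .$$

Evaluating Eq. (20) with this correction, we obtain

$$\boxed{\frac{n^2(n+1)(n-3)}{(n+2)(n+3)(n^2+n+6)}\le\frac{\eta_q}{\eta_1}\le\frac{n^2(n+1)}{(n+2)(n+3)(n+4)}-\frac{18n^6}{A_6(n^2-4)^2(n^2-9)^2}.} \tag{23}$$

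Thus $\eta$ itself decreases. The two sides agree through second order, so every amplitude in this class gives

$$\eta_q/\eta_1=1-8(q-1)+28(q-1)^2+O\big((q-1)^3\big). \tag{24}$$

For the same amplitudes, the ansatz of Ref. [10] gives $A_5^2/A_8$, the left side of Eq. (22). At $q=1.10$ this is $0.198$, less than half of the lower bound $0.425$. It vanishes at $q=8/7$, whereas the true viscosity stays positive for all $q<4/3$.

**Bulk viscosity.** We work at leading order in the masses, keeping $\tilde m_a$ only in the source [18], and compare at equal $\tilde m_a$. The flavour-averaged and flavour-traceless parts of $\tilde m_a^2$ contribute additively, by symmetry. For the traceless part, Eq. (22) with $\ell=0$ places the ratio between $1/A_4$ and $A_{-2}U$.

For the averaged part we must project out the invariants $1$ and $k$, since binary collisions conserve the number of quarks plus antiquarks. The projected source is

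$$w\,(1/k)_\perp=\frac{q}{6k^2}\,(k^3u^n)'' . \tag{25}$$

To check this, note that the right side equals $w$ times $1/k$ plus a linear function of $k$, and that it is orthogonal to $1$ and $k$ by integration by parts.

By Eq. (A5), the extensive solution is $\chi=k^2/6\lambda_2$. Since $(u^n)''=w$, the same equation shows that $J=qw''(X)\Delta\chi$ is a flow. As $\Delta\chi$ has degree two, Eq. (21) applies with $\ell=2$ and gives the upper bound $q^2A_2U$.

For the lower bound, take $\phi=\phi(k)$ and put $y=3\lambda_2\phi''$. The components $\phi_N\propto L_N^{(1)}(bk)$ satisfy

$$\int dk\,k^3e^{-bk}\phi''^2=b^2\sum_NN(N-1)\int dk\,ke^{-bk}\phi_N^2 .$$

The Appendix implies $\lambda_N\le\frac12N(N-1)\lambda_2$ for all $N\ge0$. Together with Eq. (25), this gives

$$\frac{(S,\phi)}{\mathcal R_1}=\frac q{3!}\int dk\,k^3u^ny,\qquad \frac{D(\phi)}{\mathcal R_1}\le\frac{A_4}{3!}\int dk\,k^3u^{n-3}y^2 .$$

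The choice $\phi\propto u$, for which $y\propto u^3$, yields the lower bound $q^2I_3(n+3)/A_4$.

The inequality $n(n+1)>(n-1)(n+2)$ implies both $q^2I_3(n+3)>1$ and $q^2A_2>A_{-2}$. Adding the two parts, we find for any set of small masses

$$\boxed{(2-q)(3-2q)(4-3q)\le\frac{\zeta_q}{\zeta_1}\le\frac{q^2}{2-q}\,U .} \tag{26}$$

After division by $A_4$, the upper bound is $(n+1)^2(n-2)(n-3)U/n^4<1$. Hence $\zeta/s$ decreases, as found in Ref. [9].

**Electrical conductivity.** Equation (22) with $\ell=1$ gives, for every amplitude,

$$A_3^2/A_6\le\sigma_q/\sigma_1\le U<1 . \tag{27}$$

Both sides are $1-9(q-1)+O((q-1)^2)$.

The sharper Eq. (20) requires Eq. (19) for $z=e$. The Appendix verifies this for elastic scattering that is equally strong off quarks and antiquarks, together with forward-backward symmetric annihilation. These are the direct terms of flavour-singlet meson or gluon exchange. In that case

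$$\boxed{\frac{(n-2)(n-1)^2(n+1)}{(n+2)(n+3)(n^2+n+10)}\le\frac{\sigma_q}{\sigma_1}\le\frac{(n-1)n(n+1)}{(n+2)(n+3)(n+4)} .} \tag{28}$$

**Thermal conductivity.** For a small common quark chemical potential $\mu^*$, $\kappa$ grows as $1/\mu^{*2}$ through the factor $h^2$. The leading coefficient involves $\mathcal R$ at $\mu^*=0$ with $z=\nu$, which obeys the bounds (27) and (28) under the same conditions.

Since $\epsilon+p\propto A_4$ and $\rho=\mu^*(w,1)\propto A_2$,

$$\frac{\kappa_q}{\kappa_1}=\frac{n^4}{(n-2)^2(n-3)^2}\,\frac{\mathcal R}{\mathcal R_1}. \tag{29}$$

The lower bound in Eq. (28) then gives

$$\frac{\kappa_q}{\kappa_1}\ge\frac{n^4}{(n^2-4)(n^2-9)}\left[1+\frac{n^2-8n+31}{(n-3)(n^2+n+10)}\right]>1 . \tag{30}$$

The enhancement of $\kappa$ found in Ref. [9] therefore persists. It comes entirely from the heat function of the quark gas, because the kinetic factor $\mathcal R$ decreases.

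Table I lists the bounds at the values of $q$ used in Ref. [9].

**TABLE I.** Ratios of nonextensive to extensive values from Eqs. (23), (26), (28) and (29), rounded outward. The slopes are exact and do not require the extra condition used for Eq. (28).

| Quantity | $q=1.05$ | $q=1.10$ | Slope at $q=1$ | Trend in Ref. [9] |
|---|---|---|---|---|
| $\eta$ | 0.662–0.671 | 0.425–0.469 | $-8$ | increase |
| $\eta/s$ | 0.481–0.488 | 0.214–0.236 | $-14$ | increase |
| $\zeta/s$ | 0.528–0.575 | 0.254–0.347 | $-12$ | decrease |
| $\sigma/T$ | 0.627–0.658 | 0.380–0.454 | $-9$ | increase |
| $\kappa/T^2$ | 1.071–1.123 | 1.214–1.446 | $+1$ | increase |

The origin of the suppression can be read from the loss term of the linearized operator. A perturbation at momentum $k$ is removed at a rate that exceeds the extensive rate by the factor

$$\frac1g=\frac{[1+(q-1)k/T]^3}{q(2-q)} . \tag{31}$$

At $q=1.10$ and $k=5T$, a typical momentum for shear transport, this factor is about $3.4$. Nonextensivity adds fast quarks, but it also makes them relax faster. A $q$-independent relaxation time contains only the first effect.

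## V. SUMMARY AND CONCLUSION

We have bounded the transport coefficients of nonextensive quark matter using the full binary collision integral. Equation (12) holds at every temperature and chemical potential, with arbitrary masses, Polyakov fields and amplitudes. For light quarks at zero density it implies that $\eta/s$ is smaller for $q>1$, for scale-invariant amplitudes and for the massive exchanges of Eq. (16).

In the massless classical limit, all four coefficients lie between explicit rational functions of $q$. The shear viscosity is fixed to about $\pm0.6\%$ at $q=1.05$ and $\pm5\%$ at $q=1.10$. The trends reported in Ref. [9] are reversed for $\eta/s$ and $\sigma/T$ and confirmed for $\zeta/s$ and $\kappa/T^2$.

These results have three limitations. They use the standard collision term of the NEBE and its extension in Eq. (7), and a different postulate for pair correlations would change them. They omit number-changing reactions. Finally, near the chiral crossover we obtain only upper bounds on $\eta$ and $\sigma$, whose evaluation requires the self-consistent fields and the extensive coefficients.

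## Appendix

We work with massless particles and amplitudes that depend only on the species and the centre-of-mass angle $\vartheta$. Put $c=\cos^2(\vartheta/2)$ and $\bar c=1-c$. The two-body phase space is $1/8\pi$, and the symmetries of $d\Gamma$ allow $\Delta\phi$ to be replaced by $4\phi_1$. Hence $\int d\Gamma\,\gamma(X)\Delta\chi\Delta\phi=(k^{-1}\mathcal L_\gamma\chi,\phi)$, where

$$(\mathcal L_\gamma\chi)_1=\frac1{128\pi^3}\sum_{a_2a_3a_4}\int_0^1dc\,|\mathcal M|^2\int_0^\infty dk_2\,k_2\,\gamma(k_1+k_2)\,\overline{\Delta\chi}. \tag{A1}$$

The bar averages over the scattering azimuth and the direction of $\mathbf k_2$.

The outgoing four-momenta are $k_3^\mu=ck_1^\mu+\bar ck_2^\mu+k_T^\mu$ and $k_4^\mu=\bar ck_1^\mu+ck_2^\mu-k_T^\mu$, with $k_T$ orthogonal to both incoming momenta. In the centre-of-mass frame one checks that the azimuthal mean of $k_T^\mu k_T^\nu$ is

$$c\bar c\,\big(k_1^\mu k_2^\nu+k_2^\mu k_1^\nu-g^{\mu\nu}\,k_1\!\cdot k_2\big). \tag{A2}$$

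Odd moments of $k_T$ vanish, and even moments are multiples of symmetrized powers of this tensor.

Let $\chi=zY_\ell k^j$, a homogeneous polynomial of degree $N=\ell+j$ in the four-momentum. By Eq. (A2), the azimuthal mean of $\chi_3$ is a homogeneous polynomial of degree $N$ in the two incoming momenta. Its part independent of $k_2^\mu$ is $c^Nz_3Y_\ell(\mathbf k_1)k_1^j$. All other terms have lower degree in $k_1^\mu$. By rotational invariance, they average to $Y_\ell$ times a polynomial in $k_1$ of degree less than $j$. The same holds for $\chi_4$ with $\bar c$ in place of $c$.

For $\gamma=e^{-bX}$, the operator $b^2e^{bk}\mathcal L_\gamma$ is therefore triangular on these polynomials. Its diagonal elements $\lambda_N$ are given by

$$\lambda_Nz_1=\frac1{128\pi^3}\sum_{a_2a_3a_4}\int_0^1dc\,|\mathcal M|^2\big[z_1+\delta_{N0}z_2-c^Nz_3-\bar c^Nz_4\big]. \tag{A3}$$

The operator is bounded and symmetric for the radial weight $k^{2\ell+1}e^{-bk}$. Its eigenfunctions are thus the polynomials $L_j^{(2\ell+1)}(bk)$, which are complete. This argument is modelled on the classical one for Maxwell molecules [19]. For a constant amplitude and $z=1$ it reproduces the spectrum of Denicol and Noronha [20].

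Two identities hold for a general weight $\gamma$. For $j=0$ there are no lower-degree terms, so

$$\mathcal L_\gamma(zY_\ell)=\lambda_\ell\,zY_\ell\,\gamma_2(k),\qquad \gamma_2(k)=\int_0^\infty dk'\,k'\gamma(k+k'). \tag{A4}$$

For $\chi=k^2$, Eq. (A2) gives $\overline{\Delta\chi}=2c\bar c\,(k_1^2-3k_1k_2+k_2^2)$, and hence

$$\mathcal L_\gamma(k^2)=\frac{\lambda_2}{k}\,(k^3\gamma_4)'',\qquad \gamma_4(k)=\frac16\int_0^\infty dk'\,k'^3\gamma(k+k'). \tag{A5}$$

Here $\gamma_2$ and $\gamma_4$ are the second and fourth antiderivatives of $\gamma$ that vanish at infinity.

It remains to compare the eigenvalues. For $z=1$ we have $\lambda_0=\lambda_1=0$, and for $N\ge2$

$$1-c^N-\bar c^N=c\bar c\,\Big[2+\sum_{i=1}^{N-2}(c^i+\bar c^i)\Big].$$

The bracket equals 2 for $N=2$ and lies between 3 and $N$ for $N\ge3$. Hence $\frac32\lambda_2\le\lambda_N\le\frac N2\lambda_2$ for $N\ge3$.

For $z=e$ or $\nu$, consider first elastic scattering with $z_3=z_1$ and $z_4=z_2$. If quark and antiquark targets have equal amplitudes, the $z_2$ terms cancel in Eq. (A3), leaving $(1-c^N)z_1$. For forward-backward symmetric annihilation, $z_4=-z_3$ and the last two terms cancel, leaving $z_1$. Both $1-c^N$ and $1$ lie between their value at $N=1$ and $N$ times that value. This proves Eq. (19) with $\ell=1$ for any sum of such processes.
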